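\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\DD}{D\bar D}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Ggg}{\Gamma_{\gamma\gamma}}

\begin{document}

\title{Can One Tensor State Account for Both the $X(3915)$ and the $X(3930)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single resonance has the same ratio of $J/\psi\omega$ to $\DD$ decays in
every production process, whatever its helicity couplings and quark content.
We show that identifying the $X(3915)$ with the tensor $X(3930)$ violates this
requirement by a factor of 16, or $4.2\sigma$, between $B$ decays and two-photon
fusion. The tensor supplies only about $6\%$ of the peak in
$B^+\to K^+J/\psi\omega$. From unitarity we derive two sharp inequalities for
two-photon production. The first limits how far interference can alter the
measured ratio, independently of the size of the $\DD$ continuum. The second is
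a lower bound on a two-photon width. If the missing state is the scalar found by
LHCb, decays mainly to these two channels, and sits on an isoscalar $S$-wave
$\DD$ continuum, the bound is $\Ggg\Br(J/\psi\omega)\ge70\pm28$~eV, to be
compared with the measured $54\pm9$~eV. The scalar then accounts for the
two-photon peak as well, and no helicity-0 tensor amplitude is needed.
\end{abstract}

\maketitle

Many charmoniumlike structures are now known above the open-charm
threshold~\cite{PDG,Brambilla}. Before they can be classified as charmonia,
molecules, or tetraquarks, one has to know which peaks belong to the same state.
This is particularly difficult near $3.92$~GeV, where several peaks lie within
one width of each other.

The $X(3915)$ is a $J/\psi\omega$ peak seen in $B$ decays~\cite{BelleB,BaBarB}
and in two-photon fusion~\cite{BelleW,BaBarW}. The $X(3930)$, or
$\chi_{c2}(3930)$, is a $2^{++}$ peak in
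$\gamma\gamma\to\DD$~\cite{BelleD,BaBarD}. {\it BABAR} assigned $0^{++}$ to the
former, taking pure helicity 2 for the tensor alternative. Zhou, Xiao, and
Zhou~\cite{ZXZ} pointed out that a tensor with a large helicity-0 coupling also
fits the angular distributions, and proposed that the two peaks are one state.
Baru, Hanhart, and Nefediev~\cite{Baru} found such a coupling disfavored for a
spin partner of the $X(3872)$, whereas a coupled-channel quark model supported
the identification~\cite{Ortega}. LHCb later resolved both a tensor and a
scalar, the $\chi_{c0}(3930)$, in $B^+\to K^+D^+D^-$~\cite{LHCb}. The Particle
Data Group assumes that this scalar is the $X(3915)$~\cite{PDG}, and its
$J/\psi\omega$ signal has been studied in a molecular model~\cite{Abreu}.
However, the combined analysis of Ji {\it et al.}~\cite{Ji} describes the $\DD$
and $D_s\bar D_s$ data, including those of LHCb, with the $X(3915)$ still
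identified with the tensor.

The work closest to ours is that of Olsen. He noted that the identification
fixes $\Br(J/\psi\omega)/\Br(\DD)\simeq0.05$, and argued against it because
$B\to K\chi_{c2}(2P)$ would then be far stronger than expected for a
charmonium~\cite{Olsen19}. He had earlier used $B$ decays to limit the
$D^0\bar D^0$ mode of a scalar $X(3915)$~\cite{Olsen15}. An expectation for
charmonium does not constrain the partly non-$q\bar q$ state of
Ref.~\cite{ZXZ}. These arguments also neglect interference, and they leave the
two-photon peak open.

In this Letter we replace the charmonium expectation by the measured tensor
yield in $B$ decays, which gives a test free of assumptions about helicities or
internal structure. We then derive bounds on interference and find how much of
the conflict survives them. Finally, we show that unitarity ties the scalar's
$J/\psi\omega$ signal to the $\gamma\gamma\to\DD$ continuum. All numbers follow
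by arithmetic from published results, and no new fit is made.

We begin with the relations to be tested. Let $i=B,\gamma$ denote production in
$B^+\to K^+X$ or $\gamma\gamma\to X$, and let $f=\psi,D$ denote the final state
$J/\psi\omega$ or $\DD$. After integration over angles, one state with
propagator $1/\mathcal D(m)$ gives the yields
\begin{equation}
Y_{if}=\int dm\,\frac{W_i(m)\,\Gamma_f(m)}{|\mathcal D(m)|^2}.
\end{equation}
The production weight $W_\gamma$ contains the sum over photon helicities. Hence
\begin{equation}
C\equiv\frac{Y_{B\psi}\,Y_{\gamma D}}{Y_{BD}\,Y_{\gamma\psi}}
=\frac{\langle W_B/W_\gamma\rangle_\psi}{\langle W_B/W_\gamma\rangle_D},
\label{cross}
\end{equation}
where $\langle\cdots\rangle_f$ is the average over the two-photon spectrum in
channel $f$. A narrow state has $C=1$. For any line shape, $C$ cannot exceed the
ratio of the largest to the smallest value of $W_B/W_\gamma$ over the peak. The
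$D$-wave kaon factor $p_K^5$ in $W_B$ changes by $4\%$ in $10$~MeV, and by a
factor of 1.5 between $3.87$ and $3.98$~GeV. We therefore treat the smooth
factors as constants.

To include interference, collect the open hadronic channels of one $J^{PC}$ in a
vector and put $\epsilon=2(m-M)/\Gamma$. Near an isolated pole, the hadronic $S$
matrix and the production amplitude are
\begin{equation}
S=S_0-\frac{2i\,GG^T}{\epsilon+i},\qquad F=b+\frac{z\,G}{\epsilon+i}.
\label{pole}
\end{equation}
Here $S_0$ is symmetric and unitary, and unitarity of $S$ gives $G^\dagger G=1$
and $S_0G^*=G$. There is one vector $b$ and one number $z$ for each initial
helicity $\lambda$. With $\Pi_f$ the projector on the final state $f$, define
\begin{align}
\beta_f&=\|\Pi_fG\|^2, & u_f&=G^\dagger\Pi_fb,\nonumber\\
R_f&=\beta_f\sum_\lambda|z|^2, & N_f&=\sum_\lambda\|\Pi_fb\|^2 .
\end{align}
Thus $\beta_f$ is the branching fraction, $R_f$ the height of the pole term
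alone, and $N_f$ the continuum in the same partial wave. The spectrum is
\begin{align}
\sum_\lambda\|\Pi_fF\|^2&=N_f+\frac{P_f+Q_f\,\epsilon}{1+\epsilon^2},
\label{shape}\\
P_f&=R_f+2\sum_\lambda{\rm Im}(z\,u_f^*),
\label{P}
\end{align}
with $Q_f=2\sum_\lambda{\rm Re}(z\,u_f^*)$. A fit that ignores interference
measures the apparent height $P_f$ instead of $R_f$. Since
$|u_f|^2\le\beta_f\|\Pi_fb\|^2$, the Cauchy-Schwarz inequality gives
\begin{equation}
|P_f-R_f|\le2\sqrt{R_fN_f}.
\label{fano}
\end{equation}
This is the familiar freedom of a Fano profile~\cite{Fano,Starace}. We shall
assume nothing more for $B$ decays.

Two-photon production is more constrained. To lowest order in the
electromagnetic coupling, unitarity and time reversal require
$F=SF^*$~\cite{Watson}, a condition long used in
$\gamma\gamma\to\pi\pi$~\cite{Dai}. Its nonresonant part reads $b=S_0b^*$.
Because $G^\dagger S_0=G^T$, the number
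\begin{equation}
w\equiv G^\dagger b=\sum_fu_f
\end{equation}
satisfies $w=G^Tb^*=w^*$ and is real. Next,
$G^\dagger S=G^T(\epsilon-i)/(\epsilon+i)$. Multiplying $F=SF^*$ by
$(\epsilon+i)G^\dagger$ then shows that $w(\epsilon+i)+z$ is real, that is,
\begin{equation}
z=c-iw,\qquad c\ \text{real}.
\label{z}
\end{equation}
The imaginary part of the production coupling is fixed by the continuum. Both of
our inequalities follow from this standard fact. They involve the channels other
than $\DD$ through $u'=w-u_D$ and
\begin{equation}
U\equiv\Big(\sum_\lambda|u'|^2\Big)^{1/2}\le\sum_{k\ne D}\sqrt{\beta_kN_k}.
\label{U}
\end{equation}
A channel matters only if it has both a continuum and a coupling to the state.

For the first inequality, insert Eq.~(\ref{z}) into Eq.~(\ref{P}). With
$\Delta_f=2\sum_\lambda c\,{\rm Im}\,u_f$ this gives
\begin{equation}
P_f+\Delta_f=\sum_\lambda\big[\beta_f(c^2+w^2)-2w\,{\rm Re}\,u_f\big].
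\end{equation}
For $f=\psi$ we add $N_\psi$ and complete the square:
\begin{align}
P_\psi+N_\psi+\Delta_\psi
&=\sum_\lambda\big[\beta_\psi c^2+\|\Pi_\psi(b-wG)\|^2\big]\nonumber\\
&\ge\beta_\psi\sum_\lambda c^2.
\end{align}
For $f=D$ we substitute $u_D=w-u'$ and maximize over $w$:
\begin{align}
P_D+\Delta_D
&=\sum_\lambda\big[\beta_Dc^2-(2-\beta_D)w^2+2w\,{\rm Re}\,u'\big]\nonumber\\
&\le\beta_D\sum_\lambda c^2+\frac{U^2}{2-\beta_D}.
\label{PD}
\end{align}
Dividing the two results, we obtain
\begin{equation}
\frac{\beta_\psi}{\beta_D}\le
\frac{P_\psi+N_\psi+\Delta_\psi}{P_D-U^2/(2-\beta_D)+\Delta_D}
\label{ratio}
\end{equation}
whenever the denominator is positive.

The terms $\Delta_f$ arise only from nonresonant inelastic scattering. Indeed,
$u_f=G^\dagger\Pi_fS_0b^*$ and $u_f^*=G^\dagger S_0\Pi_fb^*$, so
$2i\,{\rm Im}\,u_f=G^\dagger[\Pi_f,S_0]b^*$ and
\begin{equation}
|\Delta_f|\le\sum_{k\ne f}\|\Pi_fS_0\Pi_k\|
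\big(\sqrt{R_fN_k}+\sqrt{R_kN_f}\,\big).
\end{equation}
They vanish if the channels communicate only through the resonance, for arbitrary
elastic phase shifts. In that case the $\DD$ continuum has dropped out of
Eq.~(\ref{ratio}), and the numerator is just the unsubtracted $J/\psi\omega$
spectrum at the peak. The bound is sharp. To see this, take one helicity,
$S_0=1$, and a third decay channel, and choose $\Pi_\psi b=\Pi_\psi G$,
$u'=2-\beta_D$, and $u_D=\beta_D-1$. Then $w=1$ and both estimates become
equalities.

The second inequality concerns an isoscalar $0^{++}$ state. Only one helicity
contributes, and $\Pi_DG$ lies along a single channel, the isoscalar $S$ wave.
If $N_D^0$ is the continuum in that channel, then $|u_D|^2=\beta_DN_D^0$
exactly. Equation~(\ref{z}) gives $|z|\ge|w|\ge|u_D|-U$, and therefore
\begin{equation}
\sqrt{R_\psi}\ \ge\ \sqrt{\beta_\psi}\,\Big(\sqrt{\beta_DN_D^0}-U\Big).
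\label{floor}
\end{equation}
This holds for any $S_0$. When the right side is positive, it is attained at
$c=0$ with $u'$ opposite to $u_D$. Physically, even a state with no direct
coupling to photons is produced when the $\DD$ continuum rescatters into it.

\begin{table}
\caption{\label{inputs}Experimental inputs. The two-photon entries are the
Belle and {\it BABAR} averages quoted in Ref.~\cite{Olsen19}. The fit fractions
refer to $B^+\to K^+D^+D^-$.}
\begin{ruledtabular}
\begin{tabular}{ll}
$\Ggg\Br(\DD)$, $J=2$ & $210\pm40$ eV\\
$\Ggg\Br(J/\psi\omega)$, $J=2$ & $11.4\pm2.7$ eV\\
$\Ggg\Br(J/\psi\omega)$, $J=0$ & $54\pm9$ eV\\
$Y_{B\psi}$~\cite{BaBarB} & $(3.0^{+0.7\,+0.5}_{-0.6\,-0.3})\times10^{-5}$\\
$\Br(B^+\to K^+D^+D^-)$~\cite{BaBarDDK} & $(2.2\pm0.5\pm0.5)\times10^{-4}$\\
Tensor fit fraction~\cite{LHCb} & $(7.2\pm1.2\pm0.3)\%$\\
Scalar fit fraction~\cite{LHCb} & $(3.7\pm0.9\pm0.2)\%$\\
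\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the data in Table~\ref{inputs}, adding errors in quadrature and
at first taking the published yields at face value. Isospin and $D$-wave phase
space give $\Br(D^+D^-)=0.89\,\Br(D^0\bar D^0)$ for the tensor~\cite{BelleD}, so
\begin{equation}
Y_{BD}=(3.4\pm1.2)\times10^{-5}.
\end{equation}
If one tensor makes both two-photon peaks, then
$\beta_\psi/\beta_D=0.054\pm0.017$, and Eq.~(\ref{cross}) predicts
\begin{equation}
Y_{B\psi}=(0.18\pm0.09)\times10^{-5}.
\label{pred}
\end{equation}
The measured value is $3.0\times10^{-5}$, with a lower error of
$0.67\times10^{-5}$. Thus $C\simeq16$, and the prediction falls short by
$4.2\sigma$.

The conflict does not hinge on the LHCb spin decomposition. A single state would
need a branching fraction of $2.6\times10^{-4}$ for $B^+\to K^+X$ followed by
$X\to D^+D^-$, which is as large as the entire decay $B^+\to K^+D^+D^-$. Nor can
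a helicity-0 amplitude remove the conflict, since it affects $C$ only through
detection efficiencies. Their effect is modest. The scalar and helicity-2
hypotheses, which have very different angular distributions, give
$(2J+1)\Ggg\Br(J/\psi\omega)=54$ and $57$~eV.

More generally, let $t_{if}$ be the tensor's share of the yield $Y_{if}$, with
$t_{BD}=1$ by definition. Applying Eq.~(\ref{cross}) to the tensor parts gives
\begin{equation}
t_{B\psi}=\frac{t_{\gamma\psi}}{C\,t_{\gamma D}}.
\end{equation}
The angular distribution of the $\gamma\gamma\to\DD$ peak is that of a
tensor~\cite{BelleD,BaBarD}, so we take $t_{\gamma D}\simeq1$. Even for
$t_{\gamma\psi}=1$, the tensor then makes only $6\%$ of the $B$-decay peak. The
error on $\ln C$ is 0.54, which gives $t_{B\psi}<0.15$ at $95\%$ confidence.

Could interference be responsible? The LHCb fit already includes it. For the
other three yields we make the following allowances, which are estimates chosen
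to favor a single state.

(i) Integrated over a symmetric window, Eq.~(\ref{shape}) is at least as large
as a pure peak of height $P_\psi+N_\psi$. We therefore cover the numerator of
Eq.~(\ref{ratio}) by crediting the peak with all 95 $J/\psi\omega$ candidates of
{\it BABAR} instead of the fitted 59~\cite{BaBarW}. This is a factor of 1.6, and
it also allows for an underestimated width.

(ii) The quantity $U$ has not been measured. We neglect $\Delta_f$ and allow
$U^2\le P_D/4$, which costs at most a factor of $4/3$. For comparison, Belle
finds 46 signal and 33 background events between $3.91$ and
$3.95$~GeV~\cite{BelleD}, so the whole $\DD$ continuum is about $P_D/2$. Our
allowance corresponds to a fully coherent continuum of that size in channels
carrying half of the width. The main candidate, $D\bar D^*$, is a $D$ wave with
only half the $\DD$ momentum.

(iii) The nonresonant part of $B^+\to K^+J/\psi\omega$ is
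$2.8\times10^{-4}$~\cite{BaBarB}. Three-body phase space puts a fraction
$0.59$~GeV$^{-1}$ of it at $3.92$~GeV. Multiplying by $\pi\Gamma/2$, with the
fitted $\Gamma=31$~MeV, converts this height to a yield
$N_\psi\simeq0.8\times10^{-5}$. We assign all of it to the $2^{++}$ wave, with
the phase that saturates Eq.~(\ref{fano}).

\begin{table}
\caption{\label{stress}Largest apparent $Y_{B\psi}$ that the tensor can produce,
and its shortfall from the measured value. Allowances (i) and (ii) multiply
Eq.~(\ref{pred}) by 2.15. Allowance (iii) replaces $R$ by $R+2\sqrt{RN_\psi}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Allowances & $Y_{B\psi}\ (10^{-5})$ & Shortfall\\
\hline
None & $0.18\pm0.09$ & $4.2\sigma$\\
(i), (ii) & $0.39\pm0.19$ & $3.7\sigma$\\
(iii) & $0.96\pm0.27$ & $2.8\sigma$\\
(i), (ii), (iii) & $1.53\pm0.46$ & $1.8\sigma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{stress} shows the outcome. The two-photon allowances leave the
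conflict almost intact. If all three are saturated together, the tensor still
gives only half of the peak, although present errors then reduce the
significance to $1.8\sigma$. Reaching the central value would take
$N_\psi=4.3\times10^{-5}$, five times the estimated continuum of all partial
waves. Equation~(\ref{ratio}) is essential here. With Eq.~(\ref{fano}) alone, a
$\DD$ continuum of $P_D/2$ would permit a factor
$(\sqrt{3/2}+\sqrt{1/2})^2=3.7$ in place of $4/3$, and the last entry would rise
to the measured $3.0\times10^{-5}$.

The $B$-decay peak therefore calls for a second state. We take it to be the
scalar of Ref.~\cite{LHCb}, which has $M=3924$~MeV and $\Gamma_0=17.4\pm5.2$~MeV.
Its $\DD$ yield, with the $S$-wave isospin factor 2.03, is
$(1.65\pm0.67)\times10^{-5}$. Subtracting at most Eq.~(\ref{pred}) from the
$J/\psi\omega$ peak gives
\begin{equation}
\left(\beta_\psi/\beta_D\right)_{0^{++}}=1.7\pm0.8.
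\label{rho0}
\end{equation}
One might still try to keep the proposal of Ref.~\cite{ZXZ} by letting the
scalar make the peak in $B$ decays and the tensor make the peak in
$\gamma\gamma\to J/\psi\omega$. Equation~(\ref{floor}) restricts this
possibility, because a state coupled strongly to both channels is hard to hide
in two-photon fusion.

To evaluate the bound, note that the area of a two-photon peak is
$4\pi^2(2J+1)\Ggg\beta_f/M^2$, whatever the width. Belle's 64 signal events
correspond to $(2J+1)\Ggg\beta_D=900$~eV~\cite{BelleD}. After about two
nonexclusive events are removed, its continuum has 31 events in $40$~MeV. Let
$\xi$ be the fraction of them in the isoscalar $S$ wave. At equal efficiency,
and in the units of $\Ggg\beta_f$,
\begin{equation}
N_D^0=\xi\,\frac{31}{40\ {\rm MeV}}\,\frac{900\ {\rm eV}}{64}\,
\frac{\pi\Gamma_0}{2}\simeq300\,\xi\ {\rm eV}.
\end{equation}
With $\kappa=\beta_D+\beta_\psi$, Eq.~(\ref{rho0}) gives
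$\beta_D\beta_\psi=0.23\,\kappa^2$. The coefficient varies only from 0.20 to
0.25 over the error range. For $U\le|u_D|$, the scalar thus obeys
\begin{equation}
\Ggg\Br(J/\psi\omega)\ge(70\pm28)\,\xi\kappa^2
\Big(1-\frac{U}{|u_D|}\Big)^2\,{\rm eV}.
\label{floornum}
\end{equation}
The error combines $30\%$ from $\Gamma_0$, $17\%$ each from the continuum and
the normalization, and $9\%$ from the branching fractions. The $D_s\bar D_s$
channel is closed at the peak and does not enter $U$. Its threshold is only
$13$~MeV away, however, which limits the accuracy of Eq.~(\ref{pole}).

References~\cite{Guo,ZXZ,Ji} describe the $\DD$ continuum by a broad scalar,
which means $\xi=1$. For a state dominated by the two observed modes,
Eq.~(\ref{floornum}) is then about $70$~eV. A $J/\psi\omega$ continuum at one
tenth of the observed peak height, with the least favorable sign, lowers it to
$47$~eV. The measured signal is $54\pm9$~eV. Rescattering through the scalar is
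therefore sufficient to produce the whole peak, although the $J/\psi\omega$
two-photon rate was not used to normalize the bound. Keeping the scalar below a
tenth of the signal would require $\xi\kappa^2(1-U/|u_D|)^2\lesssim0.08$. This
needs a continuum with little isoscalar $S$ wave, dominant unobserved decays, or
a cancellation by another channel. These possibilities are not excluded, and
Born terms in particular can lower $\xi$~\cite{Deineka}. Our conclusion for the
two-photon peak is conditional on their absence.

This picture also has a consequence for $\DD$. For negligible $U$ and
$\Delta_D$, Eq.~(\ref{PD}) limits the scalar's apparent $\DD$ peak to
$R_\psi\beta_D/\beta_\psi\simeq30$~eV. That is $3\%$ of the observed
$5\times210$~eV, consistent with $t_{\gamma D}\simeq1$. If Eq.~(\ref{floor}) is
nearly saturated, as the numbers suggest, the scalar appears as a dip. Setting
$c=U=\epsilon=0$ in Eq.~(\ref{pole}), the isoscalar $S$-wave cross section at
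$3.924$~GeV falls to $(1-\beta_D)^2\simeq0.4$ of the continuum. The dip lies
under the tensor peak and could be sought in a partial-wave analysis.

The published angular fits do not oppose this picture. For the $\DD$ data and
the two fitted $J/\psi\omega$ angles, Ref.~\cite{ZXZ} reports
$\chi^2=74.7+10.1+4.5=89.3$ with a tensor $X(3915)$. Its corresponding values
with a scalar add up to $71.9+11.2+6.9=90.0$, a difference of only 0.7. The
distribution of the angle between the lepton and the normal to the $\omega$
decay plane is independent of the photon helicities~\cite{Rosner}. With more
events it could measure the remaining tensor share directly. A Belle angular
analysis is the subject of a recent thesis~\cite{Kulii}, whose results are not
used here.

In conclusion, the published rates exclude at $4.2\sigma$ that the $X(3915)$
seen in $B$ decays and two-photon fusion is the tensor $X(3930)$. This holds for
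any helicity-0 coupling and any non-$q\bar q$ component. Unitarity strongly
limits an escape through two-photon interference, so a single state survives
only marginally, when every allowance is taken at its extreme. If the second
state is the LHCb scalar, $J/\psi\omega$ is one of its main decay modes. Under
the conditions stated above, unitarity then forces it to appear in
$\gamma\gamma\to J/\psi\omega$ at about the observed strength. The nearly
isotropic angular distributions follow without a helicity-0 tensor amplitude.

\end{document}
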